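# Parameter synthesis for timed automata and timed networks, up to clock drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parametric timed automata and parametric disjunctive timed networks model real-time systems with unknown timing constants and, for networks, an unknown number of processes. Most questions about them are undecidable. We show that parameter synthesis is solvable for the unrestricted models once clocks are granted an arbitrarily small additional drift.

Let $\mathrm{Sol}_\kappa$ be the set of valuations for which a given behaviour exists when clock rates vary in $[1/\kappa,\kappa]$. For any rationals $1\le\kappa<\kappa'$, we compute a finite union of polyhedra $S$ with $\mathrm{Sol}_\kappa\subseteq S\subseteq \mathrm{Sol}_{\kappa'}$. This holds for any number of clocks and unbounded real parameters, with invariants, and for both global reachability and liveness. The associated decision problems are PSPACE-complete for automata, as they are without parameters, and in EXPSPACE for networks. For each model, exact emptiness can be decided for all drift bounds except at most one.

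We also show that the margin is necessary. In particular, with perfect clocks, the existence of a safe valuation is undecidable even for networks with one clock and no invariants.

## 1 Introduction

The designer of a distributed protocol seldom knows how many processes will run it, and usually has to choose its timeouts. Parametrised verification addresses the first unknown. Parametric timed automata (PTAs) [AHV93] address the second. They are timed automata [AD94] whose constants may depend on parameters, and the aim is to *synthesise* the valuations under which the system is correct.

Already the emptiness of the set of valuations reaching a location is undecidable for PTAs, with three clocks and one parameter (see the survey [And19]). Synthesis procedures for the general model are therefore semi-algorithms.

André, Jacobs and Lefaucheux [AJL26] combined both unknowns in parametric disjunctive timed networks (PDTNs), whose processes communicate by observing each other's locations. They proved reachability-emptiness decidable for one clock without invariants. They also proved it undecidable for one clock and one parameter, as soon as invariants or global properties are allowed. Among their open questions are synthesis, non-integer parameters and universal properties. The last is the question a designer actually faces: is there a valuation that is safe for *every* number of processes?

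These undecidability proofs store unbounded data in exact differences between clocks. Physical clocks, however, drift within a known tolerance. We ask how much of the undecidability survives an arbitrarily small uncertainty on that tolerance.

### Contributions

For automata and for networks with location guards, none of it survives. Write $\mathrm{Sol}_\kappa$ for the set of valuations under which a behaviour, typically an error, is possible for some number of processes when clock rates stay in $[1/\kappa,\kappa]$. The usual semantics is $\kappa=1$. Our main result computes, for any $\kappa<\kappa'$, a polyhedral set $S$ with

$$\mathrm{Sol}_\kappa\ \subseteq\ S\ \subseteq\ \mathrm{Sol}_{\kappa'} .$$

Take for instance $\kappa=1$ and $\kappa'=1+10^{-6}$. Every valuation outside $S$ is safe in the usual semantics, for all network sizes. Every valuation inside $S$ fails on clocks that drift by at most one part per million.

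**Motivating example.** A process polls a channel every $p$ time units, and another opens the channel from time $q$ to time $q+1$. With perfect clocks, a poll succeeds iff some multiple of $p$ lies in $[q,q+1]$. This set of valuations is not a finite union of polyhedra. With drift, the $k$-th poll can fall anywhere in $[kp/\kappa,\kappa kp]$. These intervals overlap once $k\ge1/(\kappa^2-1)$, so the ratio $q/p$ matters only up to a threshold.

We prove that such a threshold exists in every model, for all ratios between time scales at once, and can be computed. When these ratios are bounded in advance, a finite grid of valuations suffices. The difficulty is that they are unbounded: a fast loop may run arbitrarily often during one slow timeout, at any number of nested scales.

**Problems.** We consider global reachability and liveness, in networks with or without a leader. We prove:

- undecidability of the existence of a safe valuation with perfect clocks, for one clock and no invariants (Section 4.1);
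- undecidability of exact emptiness for every fixed drift bound (Section 4.2);
- impossibility of synthesis, even with a margin, if the leader communicates by rendezvous (Section 4.3);
- **computability of synthesis with any positive margin, for all PTAs and all PDTNs** (Section 5.1);
- PSPACE and EXPSPACE bounds, and exact decidability outside one critical drift bound (Section 5.2);
- exact synthesis for one clock without invariants, under any positive drift (Section 5.3).

**Related work.** To our knowledge, earlier terminating synthesis algorithms all restrict the model or the parameters. They require, for example, a single parametric clock [AHV93], integer parameters used only as lower bounds or only as upper bounds [BL09], or a bounded domain. In the last case they are exact on its integer points [JLR15, ALR15]. Merely excluding equality constraints does not restore decidability [Doy07].

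Drifting clocks have been studied for automata with known constants [Pur00, ALM05, DDMR08]. Our view of a drifting clock as a sequence of imprecise timers is in the spirit of the analysis of rectangular automata in [HKPV98]. That imprecision can restore decidability is the theme of [Frä99] and of $\delta$-decidability [GAC12]. Those results rely on bounded domains, whereas ours is uniform over an unbounded one. Treating "many iterations" as a single value recalls stabilisation for distance automata [Sim94].

Disjunctive timed networks without parameters were studied in [SS20, AEJK24, AJKS25]. The last of these decides local reachability in EXPSPACE. We use the classical abstraction of such networks by sets of occupied states [EK00, ERW19], and we model time by global ticks as in [ARSZ25]. Hilbert's tenth problem was previously applied to one-clock PTAs for opacity [AAL24].

**Outline.** Section 2 defines the models and Section 3 the problems. Section 4 contains the negative results and Section 5 the positive ones. Section 6 concludes.

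## 2 Parametric timed automata and networks

Fix parameters $p_1,\dots,p_d$. A *valuation* assigns a non-negative real to each of them. A *term* is an expression $\alpha_0+\sum_i\alpha_ip_i$ with rational coefficients. A *constraint* is a conjunction of comparisons $x\bowtie t$, where $x$ is a clock, $t$ is a term and ${\bowtie}\in\{<,\le,=,\ge,>\}$. All numbers are written in binary.

**Definition 1 (guarded PTA).** A guarded PTA has a finite set of locations, one of them initial, a finite set of clocks, a constraint on each location (its *invariant*), and a finite set of edges $(\ell,g,\gamma,R,\ell')$. Here $g$ is a constraint, $R$ is a set of clocks to reset, and the *location guard* $\gamma$ is either a location or $\top$. It is a *PTA* if all location guards are $\top$.

**Definition 2 (network).** A network consists of two guarded PTAs with disjoint locations and common parameters, the *leader* and the *follower*. Location guards may name locations of either. Its instance of size $n\ge1$ has one leader process and $n$ follower processes, each with private clocks.

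Either automaton may be absent. A network without a leader is a PDTN in the sense of [AJL26]. A PTA is a network without followers.

**Definition 3 (semantics with drift).** Fix a valuation and a *drift bound* $\kappa\ge1$. A configuration gives each process a location and clock values satisfying the invariant of that location. Initially, all processes are in their initial locations and all clocks are 0. There are two kinds of steps.

1. *Edge.* One process takes an edge $(\ell,g,\gamma,R,\ell')$ from its location $\ell$. Its clocks must satisfy $g$ and, unless $\gamma=\top$, another process must be in $\gamma$. The clocks in $R$ are set to 0.
2. *Delay* $\delta\ge0$. Each clock of each process increases by its own amount in $[\delta/\kappa,\kappa\delta]$.

A *$\kappa$-run* is a sequence of steps from the initial configuration. It is *divergent* if its delays have an infinite sum.

Invariants are convex, so they hold throughout a delay, and a delay can be split at any intermediate moment. For $\kappa=1$ this is the semantics of [AJL26].

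## 3 Problems

As in [AJL26], a *global constraint* $\varphi$ is a Boolean combination of the statements "some process is in $\ell$" and "no process is in $\ell$". A *property* is one of the following.

- *Reachability:* some run reaches a configuration satisfying $\varphi$. It is *local* if $\varphi$ just says that some process is in $\ell$.
- *Liveness:* some divergent run satisfies $\varphi$ infinitely often.

Given a network and a property, $\mathrm{Sol}_\kappa$ is the set of valuations for which the property is witnessed by a $\kappa$-run of some instance. It grows with $\kappa$. Valuations outside $\mathrm{Sol}_\kappa$ are called *$\kappa$-safe*.

A *polyhedron* is defined by finitely many strict or non-strict linear inequalities with rational coefficients. A set is *polyhedral* if it is a finite union of polyhedra. A *domain* $D$ is a polyhedron, or the set of its rational points, or the set of its integer points.

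> **Synthesis with a margin**
> Input: a network, a property, and rationals $1\le\kappa<\kappa'$.
> Problem: compute a polyhedral set $S$ with $\mathrm{Sol}_\kappa\subseteq S\subseteq\mathrm{Sol}_{\kappa'}$.

> **Gap emptiness**
> Input: the same data and a domain $D$.
> Problem: distinguish $D\cap\mathrm{Sol}_\kappa\ne\emptyset$ from $D\cap\mathrm{Sol}_{\kappa'}=\emptyset$.

> **Gap safety**
> Input: the same data and a domain $D$.
> Problem: distinguish "some valuation in $D$ is $\kappa'$-safe" from "no valuation in $D$ is $\kappa$-safe".

In the gap problems, either answer is allowed when neither case holds.

## 4 Undecidability results

### 4.1 Safe valuations with one clock and no invariants

We start with the class for which [AJL26] decides emptiness.

**Theorem 4.** *For PDTNs with one clock and no invariants, and local reachability, it is undecidable whether a $1$-safe valuation exists. This holds for integer, rational and real parameters.*

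*Proof.* Let $A$ be a finite set of terms with positive values, and let $\langle A\rangle$ be the set of their non-negative integer combinations. For terms $L$ and $U$, the *test* $T(A,L,U)$ adds fresh locations $f,w,h$ and the following edges, where $\ell_0$ is the initial location:

- $\ell_0\to f$ with guard $x>L$;
- $\ell_0\to w$ with guard $x=0$;
- for each $a\in A$, a loop on $w$ with guard $x=a$ that resets $x$;
- $w\to h$ with guard $x=0$ and location guard $f$;
- $\ell_0\to\mathsf{error}$ with guard $x<U$ and location guard $h$.

A process in $\ell_0$ has never reset its clock. Location $h$ can be entered exactly at the times in $\langle A\rangle$ greater than $L$. So the test leads to $\mathsf{error}$ iff $\langle A\rangle$ meets the open interval $(L,U)$, and three processes then suffice. An edge to $\mathsf{error}$ with guard $x=0\wedge x\bowtie t$ detects any linear condition on the parameters.

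Solvability of polynomial equations over $\mathbb N$ is undecidable [Mat93]. Products can be expressed by squares. Hence solvability remains undecidable for systems of linear equations together with equations $z=(u+1)(u+2)$.

Take one parameter per unknown, and add edges that detect the failure of each linear equation. For each parameter $r$, add $T(\{1\},r-1,r)$, which detects that $r$ is not an integer. For an equation $z=ab$, with $a=u+1$ and $b=u+2$, add an edge detecting $z=0$ and the tests

$$T(\{a\},z-a,z),\qquad T(\{b\},z-b,z),\qquad T(\{a,b\},\,z-a-b-1,\,z-a-b+1).$$

On integer valuations, none of these reaches $\mathsf{error}$ iff $z$ is a positive common multiple of $a$ and $b$, and $z-a-b\notin\langle a,b\rangle$. As $a$ and $b$ are coprime, the first condition says that $z=kab$ with $k\ge1$. By Sylvester's theorem, $ab-a-b$ is the largest integer outside $\langle a,b\rangle$. So the second condition holds iff $k=1$.

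The safe valuations are therefore exactly the solutions of the system. ∎

Consequently, for this class, no computable representation of $\mathrm{Sol}_1$ allows one to decide whether its complement is empty.

### 4.2 A fixed drift bound

Drift alone, without a margin, does not help in general.

**Theorem 5.** *For every rational $\kappa\ge1$, emptiness of $\mathrm{Sol}_\kappa$ is undecidable for local reachability in PTAs with six clocks, one parameter and no invariants.*

*Proof.* We adapt the classical encoding of two-counter machines recalled in [AJL26]. It uses clocks $y,x_1,x_2$, and the counters are the values of $x_1,x_2$ when $y=0$.

An instruction first branches, if necessary, on $y=0\wedge x_j=0$ or $y=0\wedge x_j>0$. It then resets $x_1$ and $x_2$ once each, in either order, and finally resets $y$ under the guard $y=p$. The guard for resetting $x_j$ is $x_j=p-1$, $x_j=p$ or $x_j=p+1$, according to whether counter $j$ is incremented, unchanged or decremented.

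With perfect clocks the simulation is faithful, and it blocks only if a counter would exceed $p$. So the halting location is reachable for some $p$ iff the machine halts, which is undecidable [Min67].

Give each clock $x$ a shadow clock $\hat x$. On each edge that tests $x=t$ and resets $x$, also require $\hat x\le t/\kappa^2$ and reset $\hat x$. Let $\delta$ be the time since the previous reset. In a $\kappa$-run, the first test gives $\delta\ge t/\kappa$ and the second gives $\delta\le t/\kappa$. The remaining tests, $x=0$ and $x>0$, do not depend on rates. Multiplying all delays by $\kappa$ thus gives a $1$-run of the original automaton.

Conversely, divide the delays of a $1$-run by $\kappa$. Running the original clocks at rate $\kappa$ and the shadows at rate $1/\kappa$ gives a $\kappa$-run. ∎

The same automaton can serve as a follower, so the theorem also holds for PDTNs.

### 4.3 A leader with rendezvous

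The next result shows that a margin does not help for every form of communication. In a *rendezvous*, the leader and one follower take two designated edges in a single step, as in [AJ03].

**Theorem 6.** *For networks with a leader and rendezvous, gap safety is undecidable for $\kappa=1$ and $\kappa'=11/10$. This holds with one parameter, one clock per follower and no invariants. Hence synthesis with a margin is not computable for these networks.*

*Proof.* Boundedness of Petri nets with reset arcs is undecidable [DFS98]. Given such a net, followers are either idle or represent tokens in its places. A token is *usable* while its clock satisfies $x\le3$. By rendezvous, the leader can create a token with $x=0$, consume a usable token, or *refresh* a usable token by resetting its clock. An unusable token stays unusable.

The leader has clocks $y$ and $z$. It creates the initial marking and then simulates transitions. To empty a set of places, it does the following twice: reset $y$, wait until $y=2$, and refresh any number of tokens in the other places. In a $\kappa'$-run, the tokens in the emptied places then have $x\ge4/\kappa'^2>3$. So the usable tokens never exceed the marking of the simulated net. With perfect clocks and enough followers, every firing sequence can be simulated without loss.

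Between two transitions, the leader may reset $y$ and $z$ and enter a final loop. In this loop it may refresh tokens, and it may consume one token on an edge that tests $y=1$ and resets $y$. It may move to $\mathsf{error}$ when $y=0\wedge z\ge p$.

If the net is unbounded, then $\mathsf{error}$ is reachable with perfect clocks for every $p$. If it never holds more than $B$ tokens, then in the final loop of a $\kappa'$-run we have $z\le B\kappa'^2$ whenever $y=0$. Every larger $p$ is then $\kappa'$-safe. ∎

## 5 Decidability results

### 5.1 Synthesis with a margin

**Theorem 7.** *Synthesis with a margin is computable for all networks and all properties. More precisely, the valuations are partitioned into finitely many polyhedra, called cells, and $S$ is a union of cells.*

- *For PTAs, cells have descriptions of polynomial size, and whether a cell is selected for $S$ is decided in polynomial space.*
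- *For networks, the same holds with exponential size and exponential space.*

The proof measures each time scale with its own stream of ticks. This gives a finite automaton in which the ratios between scales appear only as the numbers of fast ticks between slow ticks. Large numbers can then be adjusted by pumping.

Add the term $1$ to the terms of the network, and let $M$ be the number of terms. Put

$$K=\left\lceil\frac{8M\kappa\kappa'}{\kappa'-\kappa}\right\rceil,\qquad \mu=\left(1+\frac1K\right)^M .$$

Since $K\ge8M\kappa$, we have $\mu^2\le1+4M/K$ and $1/\mu\ge1-M/K$. Therefore

$$\mu\Big(\kappa\mu+\frac2K\Big)\le\kappa+\frac{8M\kappa}{K}\le\kappa',\qquad
\frac1\mu\Big(\frac1\kappa-\frac2K\Big)\ge\frac1\kappa-\frac{3M}{K}\ge\frac1{\kappa'}. \tag{1}$$

#### Time scales

Fix a valuation $v$. Let $c_0=0$, and let $c_1<\dots<c_m$ be the distinct positive values of the terms, so that $1\le m\le M$. The *gaps* are the intervals $(c_{j-1},c_j)$. The *region* of a clock is the point $c_j$, the gap, or the interval $(c_m,\infty)$ that contains its value.

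Number the gaps by non-decreasing length, breaking ties from left to right. The $i$-th gap has *level* $i$ and length $g_i$. The *shape* of $v$ consists of this numbering and of the ordering of the terms and $0$, including equalities. The shape and the regions determine the truth of every guard and invariant. There are finitely many shapes. Each defines a polyhedron on which the $g_i$ are affine functions of $v$.

Define

$$a_i=\Big\lfloor K\,\frac{g_{i+1}}{g_i}\Big\rfloor\ge K,\qquad K_i=K^{m+1-i}\ge K,\qquad \tau_1=\frac{g_1}{K_1},\qquad \tau_{i+1}=a_i\tau_i ,$$

where $a_i$ is defined for $i<m$. We have $K_{i+1}\tau_{i+1}=(a_i/K)\,K_i\tau_i$ and $a_i/K\le g_{i+1}/g_i\le(1+1/K)\,a_i/K$. By induction,

$$K_i\tau_i\ \le\ g_i\ \le\ \mu K_i\tau_i . \tag{2}$$

Thus a gap of level $i$ lasts about $K_i$ ticks of period $\tau_i$. The number $K_i$ depends only on the shape. The rest of $v$ will matter only through the integers $a_i$.

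#### The tick network

We associate an untimed network with each shape. A *local state* consists of a location and, for each clock, a region and a *count* $h\in\mathbb N$. The regions must satisfy the invariant of the location. The count is 0 outside the gaps, and at most $\kappa\mu K_i+1$ in the gap of level $i$. The set $\Lambda$ of local states is finite, and $\log|\Lambda|$ is polynomial in the input size.

*Edge steps* are as in Definition 3. A reset clock gets region $\{0\}$ and count 0.

A *delay step* carries a *letter* $j\in\{0,\dots,m\}$, and is called an *$i$-tick* for every $1\le i\le j$. It represents a positive delay at whose end these ticks occur. All clocks of all processes move simultaneously, as follows.

- Suppose a clock is in the gap of level $i$, or at its left endpoint. Its count increases by one if the step is an $i$-tick, and is unchanged otherwise. The resulting count $h$ must be at most $\kappa\mu K_i+1$. The clock is then in that gap with count $h$. If $h\ge K_i/\kappa-1$, it may instead move to the right endpoint, with count 0.
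- A clock at $c_m$ or above moves to $(c_m,\infty)$.

Paths of the tick network start in its initial configuration. Cutting a path after each $i$-tick divides it into *$i$-blocks*. A block is *complete* if it ends with an $i$-tick; only the last block of a finite path can be incomplete. The *size* of an $(i+1)$-block is the number of $i$-ticks it contains.

A path *fits* $v$ if, for all $1\le i<m$:

- every complete $(i+1)$-block has size between $a_i$ and $(1+1/K)\,a_i$;
- an incomplete $(i+1)$-block has size less than $a_i$.

It fits *exactly* if, in addition, the complete $(i+1)$-blocks all have size $a_i$.

**Lemma 8.** *Consider the tick network of the shape of $v$.*

1. *Every finite or divergent $\kappa$-run for $v$ yields a path with the same edge steps that fits $v$ exactly. In the divergent case, the path has infinitely many $m$-ticks.*
2. *Every path that fits $v$, and is finite or has infinitely many $m$-ticks, yields a $\kappa'$-run for $v$ with the same edge steps. In the second case, the run is divergent.*

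*Proof.* A *passage* of a clock through a gap starts when the clock leaves the left endpoint. It ends when the clock reaches the right endpoint, in which case it is *full*, or when the clock is reset, or when the run ends.

(1) Place $i$-ticks at the positive multiples of $\tau_i$. Each $(i+1)$-tick is then also an $i$-tick. Delete the zero delays. Split the other delays at all ticks, and whenever some clock reaches some $c_j$. Label each delay with the largest $i$ such that it ends at an $i$-tick, or with 0 if there is none.

A passage of level $i$ lasts a time $\delta\le\kappa g_i$, and $\delta\ge g_i/\kappa$ if it is full. Its final count $h$ satisfies $|h-\delta/\tau_i|<1$. By (2), we get $h\le\kappa\mu K_i+1$, and $h\ge K_i/\kappa-1$ for a full passage. So we obtain a path of the tick network. It fits $v$ exactly because $\tau_{i+1}=a_i\tau_i$.

(2) Let the $k$-th $1$-tick end at time $k\tau_1$. Let the other delay steps end at strictly increasing times in between. For a finite path, place the steps after the last $1$-tick within a time less than $\tau_1$.

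By induction on $i$, a complete $i$-block lasts between $\tau_i$ and $(1+1/K)^{i-1}\tau_i$, and an incomplete one lasts less than this upper bound. Hence a passage of level $i$ with final count $h$ has a duration $\delta$ satisfying

$$(h-1)\,\tau_i\ \le\ \delta\ <\ (h+1)\,\mu\tau_i .$$

Using (1), (2) and $K_i\ge K$, every passage satisfies

$$\delta<(\kappa\mu K_i+2)\,\mu\tau_i\le\mu\Big(\kappa\mu+\frac2K\Big)g_i\le\kappa' g_i ,$$

and every full passage also satisfies

$$\delta\ge\Big(\frac{K_i}{\kappa}-2\Big)\tau_i\ge\frac1\mu\Big(\frac1\kappa-\frac2K\Big)g_i\ge\frac{g_i}{\kappa'} .$$

In an infinite path every passage ends, because counts are bounded.

Now choose the clock rates. During a full passage use the rate $g_i/\delta$, which lies in $[1/\kappa',\kappa']$. During any other passage use the rate $1/\kappa'$; the clock then stays strictly inside the gap. Above $c_m$ use rate 1. After each step, every clock is in the region prescribed by the path, so all guards and invariants hold. ∎

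#### Removing the number of processes

A path of the tick network is a *witness* for reachability if it is finite and ends in a configuration satisfying $\varphi$. It is a witness for liveness if it has infinitely many $m$-ticks and satisfies $\varphi$ infinitely often.

**Lemma 9.** *For each shape there is a finite automaton $\mathcal Q$, some of whose transitions carry letters, with the following properties.*

1. *Every witness, for any number of followers, yields an accepting path of $\mathcal Q$. Its letter sequence is that of the witness (reachability), or a prefix of it ending with the letter $m$ (liveness).*
2. *Every accepting path of $\mathcal Q$ with letter sequence $w$ yields a witness, for some number of followers. Its letter sequence is $w$ (reachability), or $w_1w_2^\omega$, where $w=w_1w_2$ and both factors end with the letter $m$ (liveness).*

*The states of $\mathcal Q$ can be stored, and its transitions checked, in polynomial space for PTAs and in exponential space for networks.*

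*Proof.* We first reduce liveness to a condition on finite paths. Extend the tick network with a global mode in $\{0,1,2,3\}$, initially 0.

- At an $m$-tick, the mode may change from 0 to 1. Every process then stores its new local state as its *anchor*.
- When $\varphi$ holds, the mode may silently change from 1 to 2.
- At an $m$-tick after which every process is back in its anchor, the mode may change from 2 to 3. The path then ends and is accepted.

An instance of the tick network has finitely many configurations. So a liveness witness has two $m$-ticks that lead to the same configuration, with $\varphi$ holding in between. This gives an accepted path. Conversely, repeating the part of an accepted path after the anchoring gives a liveness witness. For reachability no extension is needed, and we accept when $\varphi$ holds.

Let $\lambda=|\Lambda|+|\Lambda|^2$, which bounds the number of local states with or without an anchor. The *support* of a configuration consists of the mode, the state of the leader and the *set* of states of the followers. Acceptance depends only on the support.

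The states of $\mathcal Q$ are the supports. It has a transition between two supports whenever some instance has a step between configurations with these supports. The transition carries the letter of that step, if any. Instances with at most $2\lambda+2$ followers suffice to exhibit all transitions, which gives the space bounds. Property 1 follows by taking supports.

For property 2, consider a step exhibiting a transition. Let $R$ be the set of pairs (old state, new state) of its followers. We claim that the transition can be performed by any population in which every follower is assigned a pair of $R$ and every pair is used.

This is immediate for a delay step, a silent step or an edge of the leader. For an edge of a follower, the followers assigned to the moving pair take the edge one after another. If the location guard was supplied by a follower, that follower did not move. Its pair is still represented by a follower that does not move, so the guard stays satisfied. This proves the claim.

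Now take an accepting path of $\mathcal Q$ with $k$ transitions. Put $\lambda^k$ followers in each state of its last support and work backwards. At each transition, distribute the followers of each state as evenly as possible among its at most $\lambda$ predecessors under $R$. The least multiplicity drops by a factor of at most $\lambda$, so every pair is used. This gives an accepted path of one instance, with the same letters. ∎

#### Removing large ratios

Let $Q$ bound the number of states of $\mathcal Q$ for all shapes. Using the largest value of $\lambda$ over all shapes, we can take $Q=4\lambda$ for PTAs and $Q=4\lambda2^\lambda$ for networks. Put $N=KQ$.

The *cell* of $v$ is given by its shape and the numbers $\hat a_i=\min(a_i,N)$. Within a shape, it is defined by the linear conditions

$$\hat a_i\,g_i\le Kg_{i+1}\qquad\text{and, if }\hat a_i<N,\qquad Kg_{i+1}<(\hat a_i+1)\,g_i .$$

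So the cells are finitely many polyhedra, and they partition the valuations.

Blocks, sizes and fitting depend only on letters, so they also make sense for paths of $\mathcal Q$. A path of $\mathcal Q$ *suits* a cell if, for all $1\le i<m$:

- when $\hat a_i<N$, complete $(i+1)$-blocks have size $\hat a_i$, and an incomplete one has smaller size;
- when $\hat a_i=N$, complete $(i+1)$-blocks have size at least $N$.

**Lemma 10.** *If some accepting path of $\mathcal Q$ suits the cell of $v$, then some accepting path of $\mathcal Q$ fits $v$.*

*Proof.* The levels with $\hat a_i<N$ already satisfy the requirement. Consider a level with $\hat a_i=N$, so that $a_i\ge KQ$, and an $(i+1)$-block of size at least $N$.

As $N\ge Q+2$, this block contains $Q+1$ consecutive $i$-ticks that are not $(i+1)$-ticks. Two of them lead to the same state of $\mathcal Q$. The segment between these two states consists of between 1 and $Q$ complete $i$-blocks, and contains no $(i+1)$-tick.

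Deleting or duplicating this segment leaves an accepting path, and changes the size of the block by an amount between 1 and $Q$. The sizes of higher-level blocks do not change, since the segment has no tick above level $i$. Lower-level blocks are deleted or copied whole. So the conditions on all other levels are preserved.

For a complete block, duplicate while its size is less than $a_i$, and delete while its size is at least $a_i+Q$. The size never falls below $N$, so these operations remain available. We finish with a size in $[a_i,a_i+Q)$, and $Q\le a_i/K$. For an incomplete block, delete until its size is less than $a_i$.

Treating the levels one at a time gives a path that fits $v$. ∎

*Proof of Theorem 7.* Let $S$ be the union of the cells that are suited by some accepting path of the automaton $\mathcal Q$ of their shape.

Let $v\in\mathrm{Sol}_\kappa$. By Lemma 8(1), there is a witness that fits $v$ exactly. By Lemma 9(1), it gives an accepting path of $\mathcal Q$ that fits $v$ exactly, and this path suits the cell of $v$. So $v\in S$.

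Let $v\in S$. By Lemma 10, some accepting path of $\mathcal Q$ fits $v$. By Lemma 9(2), it gives a witness. This witness also fits $v$: in the liveness case, each block of $w_1w_2^\omega$ has the letters of a complete block of $w$. By Lemma 8(2), $v\in\mathrm{Sol}_{\kappa'}$.

To decide whether a cell is selected, guess an accepting path of $\mathcal Q$ step by step. Check the block sizes with $m-1$ counters that saturate at $N$. The number $\log N$ is polynomial for PTAs and exponential for networks. This bounds the descriptions of the cells and, by Savitch's theorem, the space used. ∎

### 5.2 Complexity and critical drift bounds

**Corollary 11.** *Gap emptiness and gap safety are PSPACE-complete for PTAs, and in EXPSPACE for networks. A positive answer comes with a valuation in $D$, which belongs to $\mathrm{Sol}_{\kappa'}$ for emptiness and is $\kappa$-safe for safety. For PTAs, this valuation has polynomially many bits.*

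*Proof.* It suffices to test whether $D\cap S$, respectively $D\setminus S$, is non-empty. Enumerate the cells and apply Theorem 7 to each. If a polyhedron has a real point, it has a rational point of size polynomial in its description. If it has an integer point, it has an integer point of such a size [Sch86]. This gives the upper bounds and the valuations.

Hardness holds without parameters, for $\kappa=1$ and $\kappa'=6/5$. We simulate a linear-bounded automaton, with one step per *period* of a clock $z$ that is reset when $z=1$. Its configuration is a vector of bits, stored alternately in two banks of clocks.

At the end of each period, in zero time, the PTA reads one bank, with $x<2$ meaning true and $x>2$ meaning false. It then resets, in the other bank, the clocks of the bits that are true in the next configuration. The initial configuration is written after two idle periods.

When a bit is read, its clock was last reset one period ago if the bit is true, and at least three periods ago if it is false. In a $\kappa'$-run, its value is thus at most $\kappa'^2<2$, or at least $3/\kappa'^2>2$, respectively. The simulation is therefore correct under both drift bounds. ∎

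Theorem 7 also gives exact answers, except at critical drift bounds. For a domain $D$, define

$$\kappa_\exists=\inf\{\kappa\ge1: D\cap\mathrm{Sol}_\kappa\neq\emptyset\},\qquad
\kappa_\forall=\inf\{\kappa\ge1: D\subseteq\mathrm{Sol}_\kappa\},$$

with $\inf\emptyset=\infty$. The number $\kappa_\forall$ is the best drift tolerance that can be approached by choosing the parameters in $D$.

**Corollary 12.** *There are algorithms that, given a network, a property, a domain $D$ and a rational $\kappa\ge1$, do the following.*

1. *Decide whether $D\cap\mathrm{Sol}_\kappa$ is empty, terminating whenever $\kappa\ne\kappa_\exists$.*
2. *Decide whether $D$ contains a $\kappa$-safe valuation, terminating whenever $\kappa\neq\kappa_\forall$.*
3. *For a bounded real box $D$ and a rational $\eta>0$, compute polyhedral sets $S^-\subseteq\mathrm{Sol}_\kappa\subseteq S^+$ whose difference has volume less than $\eta$ in $D$. This terminates for all $\kappa>1$ with at most $\mathrm{vol}(D)/\eta$ exceptions.*

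*Proof.* For $k=1,2,\dots$, compute polyhedral sets with

$$\mathrm{Sol}_{\kappa-1/k}\subseteq S_k^-\subseteq\mathrm{Sol}_\kappa\subseteq S_k^+\subseteq\mathrm{Sol}_{\kappa+1/k},$$

taking $S_k^-=\emptyset$ and omitting the first inclusion when $\kappa-1/k<1$.

For (1), stop when $D$ meets $S_k^-$ or misses $S_k^+$. The first eventually happens if $\kappa>\kappa_\exists$, and the second if $\kappa<\kappa_\exists$. For (2), stop when $D\subseteq S_k^-$ or $D\not\subseteq S_k^+$; the argument is the same.

For (3), let $\theta(v)=\inf\{\kappa\ge1:v\in\mathrm{Sol}_\kappa\}$. By Theorem 7, each set $\{\theta<c\}$ is a countable union of polyhedral sets, so $\theta$ is measurable. For large $k$, we have $|\theta-\kappa|\le1/k$ on $S_k^+\setminus S_k^-$. The volume of this difference in $D$ is computable, and its upper limit is at most the volume of $D\cap\{\theta=\kappa\}$. These level sets are disjoint, so at most $\mathrm{vol}(D)/\eta$ of them have volume at least $\eta$. ∎

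The exception in (1) cannot be removed, by Theorem 5. The exception in (2) cannot be removed, by Theorem 4.

### 5.3 One clock and no invariants

For the class of Theorem 4, any positive drift makes the margin unnecessary.

**Theorem 13.** *Let $\kappa>1$ be rational. For PDTNs with one clock and no invariants, and local reachability, $\mathrm{Sol}_\kappa$ is polyhedral and computable.*

*Proof.* We define $\mathrm{Sol}_\kappa$ in linear real arithmetic, which has effective quantifier elimination.

Without invariants, a process can stay in a location forever. So $\ell$ is reachable iff there are distinct locations $\ell_1,\dots,\ell_k=\ell$ and times $t_1\le\dots\le t_k$ with the following property. For each $i$, a single process can reach $\ell_i$ at time $t_i$, using only location guards $\ell_j$ with $j<i$, and each of them only from time $t_j$ on. Necessity follows by ordering locations by their first occupation. For sufficiency, use one process per $i$, and schedule simultaneous steps by increasing $i$.

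The times $t_j$ cut each of these runs into phases in which the set of available edges is fixed. It therefore suffices to define, for a one-clock PTA without invariants, the relation "$(\ell',x')$ is reachable from $(\ell,x)$ in time $\delta$".

Suppose the PTA has $n$ locations. A run without resets needs fewer than $n$ edges, since a cycle can be replaced by waiting. Its possible durations are $(x'-x)/\kappa\le\delta\le\kappa(x'-x)$. Such runs are therefore definable.

It remains to handle the part of a run between its first and last resets. This is a walk in a finite graph whose arcs are the short edge sequences leading from one reset to the next. The set of durations of an arc is a definable interval $I$. If $I$ contains a positive number, then $\sup I\ge\kappa^2\inf I$. Non-empty sums of such intervals have the same property.

Choose $k_0$ with $k_0\kappa^2>k_0+1$, and write $kI$ for the $k$-fold sum of $I$. If $I$ contains a positive number and $k\ge k_0$, then $kI$ and $(k+1)I$ overlap. Hence $\bigcup_{k\ge k_0}kI=k_0I+[0,\infty)$. It follows that $\bigcup_{k\ge0}kI$ is definable, uniformly in the parameters.

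Every walk decomposes into a walk of length at most $n^2$ through the same vertices, together with simple cycles on those vertices. Conversely, any such cycles can be inserted any number of times. The set of durations is thus a finite union of finite sums of definable sets. ∎

## 6 Conclusion

The table summarises the results.

| Model | Perfect clocks | Fixed drift $\kappa>1$ | With a margin |
|---|---|---|---|
| PTAs | emptiness undecidable [AHV93] | emptiness undecidable (Thm 5) | synthesis computable (Thm 7); gap problems PSPACE-complete |
| PDTNs, with or without a leader | emptiness undecidable [AJL26] | emptiness undecidable (Thm 5) | synthesis computable (Thm 7); gap problems in EXPSPACE |
| PDTNs with one clock, no invariants, local properties | safety undecidable (Thm 4) | synthesis computable (Thm 13) | synthesis computable (Thm 7) |
| Leader with rendezvous | safety undecidable (Thm 6) | safety undecidable for $\kappa\le11/10$ (Thm 6) | synthesis not computable (Thm 6) |

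For PTAs and for networks with location guards, timing parameters cause undecidability only when the drift bound is exactly critical. With any positive margin, synthesis terminates without restrictions on clocks, invariants or parameters. For PTAs, the decision problems then have the same complexity as verification with known constants.

**Perspectives.** We have no matching lower bound for networks. Our algorithm enumerates cells and is not meant to be practical. A natural next step is to use the threshold $N$ as an extrapolation operator that forces existing zone-based procedures to terminate. It is also open whether the method extends to parametric timed games, or to drifting clocks whose rates are unknown but constant.
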